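# Local and Global Differences of Plurisubharmonic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on every domain in $\mathbb C^n$, $n\ge2$, there is a function which is locally, but not globally, a difference of plurisubharmonic functions. It can be taken compactly supported and of class $C^{1,a}$ for all $a<1$. The spaces $DSH$ and $W^*$ of Dinh and Sibony likewise fail to be local on every compact Kähler manifold of dimension at least two. We characterize both spaces by bounds that are uniform over a Kähler class. On pseudoconvex domains, we prove that local decompositions do give a global one if the subtracted functions have a Monge–Ampère measure vanishing on pluripolar sets.

*2020 Mathematics Subject Classification.* Primary 32U05, 32U40; Secondary 32W20, 32Q15.

## 1. Introduction

A function is called $\delta$-plurisubharmonic if it is the difference of two plurisubharmonic (psh) functions. Throughout, functions that agree almost everywhere are identified, and $dd^c=i\partial\bar\partial$. For differences of subharmonic functions [A], and of convex functions on a convex domain [H], local decompositions always yield a global one. The study of $\delta$-psh functions goes back to Kiselman [KI] and Cegrell [C1]. To our knowledge it has remained undecided whether the same principle holds for them on pseudoconvex domains, or even on $\mathbb C^n$.

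The question also arises for two spaces introduced by Dinh and Sibony on a compact Kähler manifold $(X,\omega)$. The space $DSH(X)$ consists of the differences of quasi-psh functions [DS1]. The complex Sobolev space $W^*(X)$ consists of the real $u\in W^{1,2}(X)$ such that $du\wedge d^cu\le T$ for some closed positive current $T$ [DS2]; see [V][DMV][N] for its theory. In all three cases one must bound a given $(1,1)$-current by a closed positive current on the whole manifold, knowing that this is possible near each point. We show that this can fail.

**Theorem 6.** *Let $U$ be a nonempty open subset of a complex manifold of dimension $n\ge2$. There are real functions $u,w$ with compact support in $U$ and the following properties.*

*(1) The function $u$ is of class $C^{1,a}$ for all $a<1$ and is locally a difference of psh functions with zero Lelong numbers. It is not a difference of quasi-psh functions on $U$.*

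*(2) The function $w$ lies in $W^{1,2}$ and in $C^a$ for all $a<1$. The form $dw\wedge d^cw$ is bounded by a closed positive current near each point, but by no closed positive current on $U$.*

The exponents are optimal. Indeed, $C^{1,1}$ functions on a pseudoconvex domain are $\delta$-psh, and Lipschitz functions on $X$ belong to $W^*(X)$.

We next ask when gluing is possible. For bounded potentials it is elementary. For unbounded potentials the closest earlier results concern subextension. El Mir [EM] showed that a psh function need not have a psh minorant which extends to a larger domain. He and Alexander–Taylor [AT] obtained such minorants after attenuating the singularities.

Let $\mathcal D$ be the domain of definition of the complex Monge–Ampère operator [B2]. For a bounded hyperconvex domain $G$, let $\mathcal F(G)$ be Cegrell's class [C2]. It consists of the decreasing limits of bounded psh functions with zero boundary values and uniformly bounded total Monge–Ampère mass.

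**Theorem A [CZ][CKZ].** *Every $v\in\mathcal F(G)$ has a minorant on $G$ which belongs to $\mathcal F(G')$, for any bounded hyperconvex $G'\supset G$. It also has a minorant which is psh on $\mathbb C^n$ with logarithmic growth.*

For gluing, an inequality $V\le v$ is not enough: we need $V-v$ to be psh. Theorem 3 below provides such a $V$ near compact sets and gives the following result.

**Theorem 5.** *Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain. Suppose that locally $u=v'-v$, with $v'$ psh and $v\in\mathcal D$. Then $u$ is $\delta$-psh on every relatively compact subdomain of $\Omega$. If the measures $(dd^cv)^n$ vanish on pluripolar sets, then $u$ is $\delta$-psh on $\Omega$.*

We do not know whether the hypothesis on pluripolar sets can be removed from the last assertion.

On a compact Kähler manifold we obtain a necessary and sufficient condition. Normalize $\int_X\omega^n=1$, and let $\mathcal K$ be the set of Kähler forms cohomologous to $\omega$. For a real $(1,1)$-form $R$ and $\alpha\in\mathcal K$, let $\lambda_\alpha(R)$ be the least $\lambda\ge0$ with $R\le\lambda\alpha$, and put
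$$\|R\|_\alpha=\int_X\lambda_\alpha(R)\,\alpha^n .$$
In Section 2 this definition is extended to currents with measure coefficients.

**Theorem 4.** *(1) A real function $u\in W^{1,2}(X)$ belongs to $W^*(X)$ if and only if*
$$\sup_{\alpha\in\mathcal K}\int_Xdu\wedge d^cu\wedge\alpha^{n-1}<\infty .$$
*(2) A real function $u\in L^1(X)$ belongs to $DSH(X)$ if and only if $dd^cu$ has measure coefficients and $\sup_{\alpha\in\mathcal K}\|dd^cu\|_\alpha<\infty$.*

We also find exactly how much a local singularity must be attenuated in order to be glued on $\mathbb P^n$ (Theorem 2).

The positive results use a method developed for closed forms. It combines Lamari's Hahn–Banach argument [L] with a Monge–Ampère equation adapted to the test form, an idea of Chiose [CH] that was continued by Xiao [X] and Popovici [P]. The Cauchy–Schwarz step that we use is Popovici's, from his proof of the following theorem.

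**Theorem B [P].** *If $a,b$ are nef classes on a compact Kähler manifold and $a^n>n\,a^{n-1}\cdot b$, then $a-b$ contains a Kähler current.*

Here the method is applied to currents which are neither closed nor smooth, and within Cegrell's classes.

## 2. Domination Theorems for $(1,1)$-Currents

In a chart we identify forms of top degree with their densities relative to Lebesgue measure. A real $(1,1)$-current $R$ with measure coefficients can be written locally as $R_0\sigma$, where $\sigma$ is a positive measure and $R_0$ is a bounded Borel form. The measure $\lambda_\alpha(R_0)\,\alpha^n\sigma$ does not depend on these choices, and $\|R\|_\alpha$ denotes its total mass.

For a semipositive form $S$, the largest eigenvalue lies between the mean of the eigenvalues and their sum. Hence
$$S\wedge\alpha^{n-1}\le\lambda_\alpha(S)\,\alpha^n\le n\,S\wedge\alpha^{n-1}.\tag{1}$$
If $0<A\le B$ are $(1,1)$-forms at a point, then $B\le(B^n/A^n)A$, and therefore
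$$\lambda_A(R_0)\,A^n\le\lambda_B(R_0)\,B^n .\tag{2}$$

We fix a smooth radial probability density $\theta$, supported in the unit ball of $\mathbb C^n$ and positive for $|z|\le1/2$. We put $\theta_\varepsilon=\varepsilon^{-2n}\theta(\cdot/\varepsilon)$.

**Lemma 1.** *Let $\mathcal T$ be a nonempty, convex, weakly compact set of real $(1,1)$-currents on a complex manifold, and let $R$ be a real $(1,1)$-current. Suppose that*
$$\int R\wedge\varphi\le\max_{T\in\mathcal T}\int T\wedge\varphi$$
*for every positive test form $\varphi$ of bidegree $(n-1,n-1)$. Then $R\le T$ for some $T\in\mathcal T$.*

*Proof.* Let $\mathcal P$ be the cone of positive $(1,1)$-currents. The set $\mathcal T-\mathcal P$ is convex and weakly closed. If it does not contain $R$, some real test form $\varphi$ satisfies
$$\int R\wedge\varphi>\sup\Big\{\int(T-P)\wedge\varphi:\ T\in\mathcal T,\ P\in\mathcal P\Big\}.$$
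Since the supremum is finite, $\varphi$ is positive. Taking $P=0$ contradicts the hypothesis. ∎

We treat the compact Kähler case first. Fix finitely many charts, each defined near the closed ball of radius $4$, whose unit balls cover $X$. In the $j$-th chart write $\omega=dd^c\rho_j$. The next lemma is a variant of the patching argument in [BK].

**Lemma 2.** *There are $C,\varepsilon_0>0$ with the following property. For each chart, each $\alpha\in\mathcal K$ and each $\varepsilon<\varepsilon_0$, there is $\alpha'\in\mathcal K$ such that $\alpha*\theta_\varepsilon\le C\alpha'$ on the ball of radius $2$.*

*Proof.* The constants below are independent of $\alpha$ and $\varepsilon$. Write $\alpha=\omega+dd^cu$ with $\sup_Xu=0$. In the $j$-th chart put $v=u+\rho_j$ and $u_j=v*\theta_\varepsilon-\rho_j$, so that $\omega+dd^cu_j=\alpha*\theta_\varepsilon$. Let $u^\varepsilon(x)$ be the supremum of $u$ on the geodesic ball of radius $\varepsilon$ about $x$. We claim that $|u_j-u^\varepsilon|\le C_1$ on the closed ball of radius $3$.

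Fix $x$ there, and let $m(r)$ be the maximum of $v$ on $\overline B(x,r)$. This function is increasing and convex in $\log r$. We have $m(1)\le C$, and $m(1/2)\ge-C$ because normalized $\omega$-psh functions are bounded in $L^1$. Thus
$$m(r)-m(r')\le C\log(r/r')\qquad(r'<r\le1/2).$$
Coordinate balls and geodesic balls are comparable, so $|m(\varepsilon)-\rho_j(x)-u^\varepsilon(x)|\le C$.

Choose $y\in\overline B(x,\varepsilon)$ with $v(y)=m(\varepsilon)$. The function $v-m(3\varepsilon)$ is nonpositive on $B(y,2\varepsilon)$, which contains $B(x,\varepsilon)$. The submean inequality at $y$ gives
$$v*\theta_\varepsilon(x)-m(3\varepsilon)\ge C\big(m(\varepsilon)-m(3\varepsilon)\big)\ge-C'.$$
Since also $v*\theta_\varepsilon(x)\le m(\varepsilon)$, the claim follows.

Let $i$ be the index of the given chart and put $K=2C_1+2$. Choose smooth functions $\kappa_j$ on the balls of radius $3$, equal to $-K$ near the boundary. We require $\kappa_i=K$ on the ball of radius $2$. For $j\ne i$ we require $\kappa_j\le0$, with $\kappa_j=0$ on the unit ball.

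Let $u'$ be the regularized maximum, of width $1/2$, of the functions $u_j+\kappa_j$ [D, I.5.18]. By the claim, $u'$ is smooth on $X$, satisfies $dd^cu'\ge-C_2\omega$, and equals $u_i+K$ on the ball of radius $2$ of the $i$-th chart. Take $\alpha'=\omega+dd^cu'/(C_2+1)$. ∎

**Theorem 1.** *Let $R$ be a real $(1,1)$-current with measure coefficients on $X$, and put $\Lambda=\sup_{\alpha\in\mathcal K}\|R\|_\alpha$.*

*(1) If $R\le T$ with $T$ closed and positive, then $\Lambda\le n\int_XT\wedge\omega^{n-1}$.*

*(2) If $\Lambda<\infty$, then $R\le T$ for a closed positive current $T$ cohomologous to $C\Lambda\omega$. The constant $C$ depends only on $(X,\omega)$.*

*Proof.* Assertion (1) follows from inequality (1) and Stokes' theorem.

For (2), a partition of unity allows us to assume that $R$ is supported in the unit ball of one chart. The closed positive currents in a fixed class form a convex, weakly compact set. By Lemma 1 and continuity in $\varphi$, it suffices to find, for each smooth strictly positive $(n-1,n-1)$-form $\varphi$, a form $\alpha\in\mathcal K$ with
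$$\int_XR\wedge\varphi\le C\Lambda\int_X\alpha\wedge\varphi .\tag{3}$$

Let $\mu$ be the positive part of the measure $R\wedge\varphi$. We may assume that its mass $m$ is positive. Divide the chart into disjoint half-open cubes $Q$ of side $\delta$, keeping those which meet the support of $R$. Take $\delta$ so small that $\frac12\varphi_Q\le\varphi\le2\varphi_Q$ on $Q$, where $\varphi_Q$ is the value of $\varphi$ at the centre.

The step function equal to $\mu(Q)/(2m|Q|)$ on $Q$ has integral $1/2$. It is therefore bounded by a smooth volume form of mass $1$. By Yau's theorem [Y], this volume form is $\alpha^n$ for some $\alpha\in\mathcal K$. Let $A_Q$ be the mean of $\alpha$ over $Q$. Concavity of $\det^{1/n}$ gives
$$A_Q^n\ge\frac{\mu(Q)}{2m|Q|}.\tag{4}$$

Put $\varepsilon=2\sqrt{2n}\,\delta$. Then $\alpha*\theta_\varepsilon\ge cA_Q$ on $Q$. For small $\delta$, Lemma 2 gives $\alpha'\in\mathcal K$ with $\alpha'\ge c_1A_Q$ on every $Q$, where $c_1>0$ depends only on $(X,\omega)$. Define
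$$L_Q=\int_Q\lambda_{\alpha'}(R_0)\,\alpha'^{\,n}\,d\sigma,\qquad P_Q=\int_Q\alpha\wedge\varphi .$$
From $R_0\le\lambda_{A_Q}(R_0)A_Q$, inequality (2) and the choice of $\delta$, we obtain respectively
$$\mu(Q)\le2\,(A_Q\wedge\varphi_Q)\int_Q\lambda_{A_Q}(R_0)\,d\sigma,$$
$$L_Q\ge c_1^{n-1}A_Q^n\int_Q\lambda_{A_Q}(R_0)\,d\sigma,\qquad P_Q\ge\tfrac12|Q|\,(A_Q\wedge\varphi_Q).$$
Together with (4), these give $L_QP_Q\ge c_1^{n-1}\mu(Q)^2/(8m)$. By the Cauchy–Schwarz inequality,
$$\Lambda\int_X\alpha\wedge\varphi\ge\Big(\sum_Q\sqrt{L_QP_Q}\Big)^2\ge\frac{c_1^{n-1}}8\,m .$$
Since $\int_XR\wedge\varphi\le m$, this proves (3). ∎

Our first application determines which attenuated singularities can always be dominated.

**Theorem 2.** *Let $\gamma$ be a convex increasing $C^2$ function on $(-\infty,-1]$.*

*(1) Suppose that $|t|\gamma'(t)$ is bounded. If $\psi\le-1$ is psh near a compact set $K\subset X$, then $dd^c\gamma(\psi)$ is bounded near $K$ by a closed positive current on $X$.*

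*(2) If $|t|\gamma'(t)$ is unbounded, this conclusion fails for some $\psi$ and $K$ in $\mathbb P^n$, for every $n\ge2$.*

*Proof.* (1) We may work in one chart. Let $\eta$ be a cutoff function equal to $1$ near $K$, and let $c=\sup|t|\gamma'(t)$. Put $\psi_\varepsilon=\psi*\theta_\varepsilon$ and $\ell=-\log(-\psi_\varepsilon)$, so that $d\ell\wedge d^c\ell\le dd^c\ell$. For $\alpha\in\mathcal K$ put
$$I=\int\eta^2\,dd^c\ell\wedge\alpha^{n-1},\qquad J=\int d\eta\wedge d^c\eta\wedge\alpha^{n-1}.$$
The integral $J$ is bounded independently of $\alpha$, since $d\eta\wedge d^c\eta\le C\omega$. Integration by parts and the Cauchy–Schwarz inequality give $I\le2\sqrt{IJ}$, so $I\le4J$. In the same way,
$$\int\eta^2dd^c\gamma(\psi_\varepsilon)\wedge\alpha^{n-1}=-2\int\eta\,|\psi_\varepsilon|\gamma'(\psi_\varepsilon)\,d\eta\wedge d^c\ell\wedge\alpha^{n-1}\le2c\sqrt{IJ}\le4cJ .$$
By (1) and Theorem 1, the forms $\eta^2dd^c\gamma(\psi_\varepsilon)$ are bounded by closed positive currents of uniformly bounded mass. Any weak limit of these currents, as $\varepsilon\to0$, has the required property.

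(2) Use affine coordinates $z=(z',z_n)$, and let $K=\{|z'|\le1/2,\ |z_n|\le1/2\}$. Choose $t_j\ge12$ with $t_j\gamma'(-t_j)\to\infty$, and put $c_j=(2^{-j-2},0,\dots,0)\in\mathbb C^{n-1}$. On $\{|z'|<1,\ |z_n|<1\}$ define
$$\psi=-1+\sum_{j\ge1}2^{-j}\max\Big(\log\frac{|z'-c_j|}2,\ 2^{j-2}t_j(|z_n|^2-2)\Big).$$
This function is psh and at most $-1$.

For $z'$ close enough to $c_j$, the $j$-th term equals $t_j(|z_n|^2-2)/4$. Moreover $|z'-c_k|\ge2^{-k-4}$ for all $k\ne j$, so the other terms of the series have sum at least $-5$. Thus $\psi\ge-t_j$ on this open set, and there
$$dd^c\gamma(\psi)\ge\gamma'(-t_j)\,dd^c\psi\ge\tfrac14t_j\gamma'(-t_j)\,dd^c|z_n|^2 .$$

Suppose that a closed positive current $T$ on $\mathbb P^n$ bounds $dd^c\gamma(\psi)$ near $K$. Restrict $T$ to a line $\{z'=c\}$, with $c$ close to $c_j$, on which its potentials are not identically $-\infty$. The restriction has mass at least a fixed multiple of $t_j\gamma'(-t_j)$. But this mass is determined by the class of $T$, which is a contradiction for large $j$. ∎

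*Remark.* For $0<a<1/n$ the function $-(-\psi)^a$ belongs to $\mathcal D$ [B3]. Hence Theorem 2(2) shows that the dominating functions constructed below cannot in general have logarithmic growth. The minorants of Theorem A can.

We now turn to domains in $\mathbb C^n$. For $w\in\mathcal F(G)$ put $\|w\|=(\int_G(dd^cw)^n)^{1/n}$. We use the following known facts, in which $h$ is any bounded negative psh function on $G$.

* **(F1)** If $w\in\mathcal F(G)$ and $w'$ is psh with $w\le w'\le0$, then $w'\in\mathcal F(G)$ and $\int(-h)(dd^cw')^n\le\int(-h)(dd^cw)^n$ [C2][ACCP].
* **(F2)** For $w_1,\dots,w_n\in\mathcal F(G)$ we have $\int(-h)\,dd^cw_1\wedge\dots\wedge dd^cw_n\le\prod_j\big(\int(-h)(dd^cw_j)^n\big)^{1/n}$ [C2].
* **(F3)** We have $\|w\|_{L^1(G)}\le C_G\|w\|$, and the sets $\{w\in\mathcal F(G):\|w\|\le t\}$ are convex and compact in $L^1_{loc}(G)$ [B1][C2].
* **(F4)** Membership in $\mathcal D$ is a local property, and $\mathcal F(G)\subset\mathcal D$. A negative function of class $\mathcal D$ on $G$ coincides on any given relatively compact subset with an element of $\mathcal F(G)$ [C2][B2].
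* **(F5)** If $w\le w'$ are negative functions of class $\mathcal D$ on $G$ and $(dd^cw)^n$ vanishes on pluripolar sets, then so does $(dd^cw')^n$ [ACCP].

From now on $G$ is a bounded strictly pseudoconvex domain with smooth boundary. Let $B_1\Subset B_2\Subset B_3\Subset G$ be balls with centre $z_0$ and radii $r_1,r_2,r_3$. For a negative function $w\in\mathcal D$ on $B_3$, put
$$\hat w=\sup\{p\in PSH(B_3):\ p\le0,\ p\le w\text{ on }B_2\}.$$
Then $\hat w\ge w$, with equality on $B_2$, and $\hat w\in\mathcal F(B_3)$ by (F4) and (F1). Let $N(w)$ be the norm of $\hat w$ in $\mathcal F(B_3)$. It is positively homogeneous, and it decreases when $w$ increases.

**Lemma 3.** *There is a constant $C$ such that $N(W)\le C\|W\|$ for all $W\in\mathcal F(G)$.*

*Proof.* Otherwise there are $W_j$ with $\|W_j\|\le1$ and $N(W_j)\ge4^j$. By (F3), the function $W=\sum_j2^{-j}W_j$ belongs to $\mathcal F(G)$, so $N(W)<\infty$ by (F4). However, $W\le2^{-j}W_j$ gives $N(W)\ge2^j$ for every $j$. ∎

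**Lemma 4.** *Let $S$ be a continuous semipositive $(1,1)$-form with compact support in $B_1$. Let $\delta>0$ be such that $\int S\wedge(dd^cW)^{n-1}\le\delta$ for all $W\in\mathcal F(G)\cap C^\infty(\overline G)$ with $\|W\|\le1$.*

*(1) There is $V\in\mathcal F(G)$ with $\|V\|\le8n\delta$ and $dd^cV\ge S$.*

*(2) Suppose in addition that $S\le dd^cw$ on $B_1$, where $w$ is psh on $B_3$ and $-L\le w\le0$. Then $V$ can be chosen with $V\ge-CL$, where $C$ depends only on $G$ and the balls.*

*Proof.* In both cases the admissible currents $dd^cV$ form a convex, weakly compact set, by (F3). We apply Lemma 1. Let $\varphi$ be a positive test form, put $\mu=S\wedge\varphi$, and assume that $m=\int\mu>0$.

Choose a smooth volume form $\nu\ge\mu/(2m)$ on $\overline G$ of mass $1$. By [CKNS] there is a strictly psh $W\in C^\infty(\overline G)$ with $W=0$ on $\partial G$ and $(dd^cW)^n=\nu$. Put $\alpha=dd^cW$. By (1), we have pointwise
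$$\frac{\mu^2}{2m}\le(S\wedge\varphi)\,\alpha^n\le n\,(S\wedge\alpha^{n-1})(\alpha\wedge\varphi).$$
The Cauchy–Schwarz inequality then gives, for every Borel set $E\subset G$,
$$\mu(E)^2\le2nm\delta\int_E\alpha\wedge\varphi .\tag{5}$$
Taking $E=G$ shows that $V=8n\delta W$ satisfies $\int dd^cV\wedge\varphi\ge m$. This proves assertion (1).

For (2), we may assume $L>0$. Choose $c>0$ so small that
$$q=\max\big(c(|z-z_0|^2-r_1^2),0\big)-1$$
is negative on $\overline G$. Then $q=-1$ on $B_1$ and $q=-\tau$ on $\partial B_2$, where $0<\tau<1$. Put $K=L/(1-\tau)$ and $A=K/(2n\delta)$. We must find $V\ge-4K$ with $\|V\|\le8n\delta$ and $\int dd^cV\wedge\varphi\ge m$.

If $\mu(\{W>-A\})\ge m/2$, take $V=8n\delta\max(W,-A)$. The required properties follow from (F1) and from (5) with $E=\{W>-A\}$.

Otherwise the open set $E=B_1\cap\{W<-A/2\}$ has $\mu(E)\ge m/2$. The function $p=\max(2W/A,q)$ equals $-1$ on $E$ and is at least $-\tau$ on $\partial B_2$. Define
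$$V_0=\begin{cases}\max(w-K\tau,\ Kp)&\text{in }B_2,\\ Kp&\text{in }G\setminus B_2.\end{cases}$$
This function is psh and nonpositive, and it equals $w-K\tau$ on $E$. Since $V_0\ge\max(2KW/A,-K)$, fact (F1) gives $\|V_0\|\le2K/A=4n\delta$. Finally,
$$\int dd^cV_0\wedge\varphi\ge\mu(E)\ge m/2 .$$
So $V=2V_0$ has the required properties. ∎

**Theorem 3.** *(1) Let $v$ be of class $\mathcal D$ near a compact set $K\subset G$. Then there is $V\in\mathcal F(G)$ such that $V-v$ is psh near $K$.*

*(2) Let $\{K_i\}$ be a locally finite family of compact subsets of a pseudoconvex domain $\Omega$. For each $i$, let $v_i$ be of class $\mathcal D$ near $K_i$, with $(dd^cv_i)^n$ vanishing on pluripolar sets. Then there is $V\in PSH(\Omega)$ such that $V-v_i$ is psh near $K_i$ for every $i$.*

*Proof.* We start with an estimate. Suppose that $v\le-1$ is of class $\mathcal D$ near $\overline B_3$, and put $v_\varepsilon=v*\theta_\varepsilon\ge v$. Let $0\le\chi\le1$ be a test function on $B_1$. Let $t\ge1$, and let $\kappa:(-\infty,-1]\to[0,1]$ be continuous and zero at all points greater than $-t$. Consider
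$$S=\chi\,\kappa(v_\varepsilon)\,dd^cv_\varepsilon .$$
The function $h=\max(\hat v/t,-1)$ equals $-1$ wherever $S\ne0$. For $W$ as in Lemma 4, facts (F2) and (F1) together with Lemma 3 give
$$\int S\wedge(dd^cW)^{n-1}\le\int_{B_3}(-h)\,dd^c\widehat{v_\varepsilon}\wedge(dd^c\hat W)^{n-1}\le C\,e(t),\tag{6}$$
where
$$e(t)=\Big(\int_{B_3}\min(1,-\hat v/t)\,(dd^c\hat v)^n\Big)^{1/n}.$$
The bound is independent of $\varepsilon$. If $(dd^cv)^n$ vanishes on pluripolar sets, then $e(t)\to0$ as $t\to\infty$, by (F5) and dominated convergence.

(1) Take $t=1$ and $\kappa=1$. By (6) and Lemma 4(1), there are $V_\varepsilon\in\mathcal F(G)$ of bounded norm with $dd^cV_\varepsilon\ge\chi\,dd^cv_\varepsilon$. By (F3), a subsequence converges to some $V\in\mathcal F(G)$ with $dd^cV\ge\chi\,dd^cv$. Cover $K$ by the interiors of finitely many sets $\{\chi=1\}$, and add the corresponding functions $V$.

(2) After subdividing the $K_i$ and reindexing, we may assume that each $v_i\le-1$ is defined near the closure of a ball $B_3^i\Subset\Omega$. We may also assume that these balls form a locally finite family, and that $\chi_i=1$ near $K_i$ for a cutoff function $\chi_i$ supported in $B_1^i$.

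Let $\rho$ be a smooth strictly psh exhaustion of $\Omega$, and let $c_k\nearrow\infty$ be regular values. Let $G_k$ be the component of $\{\rho<c_k\}$ containing a fixed point. Choose $k_i$ with $B_3^i\Subset G_{k_i-1}$. For each $l$, only finitely many $i$ satisfy $k_i\le l$.

For each $i$ choose an increasing sequence $1<t_{i,k}\to\infty$, indexed by $k\ge k_i$, as specified below. Take a continuous partition of unity
$$1=\kappa_i+\sum_{k\ge k_i}\kappa_{i,k}$$
on $\mathbb R$, with $\kappa_i$ supported in $(-t_{i,k_i+1},\infty)$ and $\kappa_{i,k}$ supported in $(-t_{i,k+2},-t_{i,k})$. For $j\ge1$, let $v_i^j$ be the convolution of $v_i$ with $\theta_{\varepsilon_i/j}$, where $\varepsilon_i$ is small and fixed.

Apply Lemma 4(2) on $G_k$, with $w=\max(v_i^j,-t_{i,k+2})$, to the form
$$S^j_{i,k}=\chi_i\,\kappa_{i,k}(v_i^j)\,dd^cv_i^j .$$
We obtain negative psh functions $V^j_{i,k}$ on $G_k$ with $dd^cV^j_{i,k}\ge S^j_{i,k}$, bounded below uniformly in $j$. By (6) and (F3), we can choose $t_{i,k}$ so large, independently of $j$, that
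$$\|V^j_{i,k}\|_{L^1(G_k)}\le2^{-i-k}.$$

Choose $c_{k-1}<c'<c_k$. Replace $V^j_{i,k}$ by $\max(V^j_{i,k},A(\rho-c'))$ in $G_k$, and extend it by $A(\rho-c')$ outside $G_k$. For large $A$, depending only on $i$ and $k$, the result is psh on $\Omega$ and unchanged on $G_{k-1}$. Consequently $\sum_{i,k}V^j_{i,k}$ converges to a psh function on $\Omega$, and these sums are bounded in $L^1_{loc}(\Omega)$ uniformly in $j$.

It remains to dominate the forms $\chi_i\kappa_i(v_i^j)\,dd^cv_i^j$. Let $z_i$ be the centre of the $i$-th balls, and choose $r$ between the radii of $B_1^i$ and $B_2^i$. Take $A_i$ so large that $p_i=A_i(|z-z_i|^2-r^2)\le-t_{i,k_i+1}$ on $B_1^i$. Put
$$y_i^j=\max(v_i^j,\,-t_{i,k_i+1},\,p_i)-p_i$$
on $B_2^i$, and extend it by zero. These functions are bounded uniformly in $j$, and
$$dd^cy_i^j\ge\chi_i\kappa_i(v_i^j)\,dd^cv_i^j-A_i\mathbf 1_{B_2^i}\,dd^c|z|^2 .$$
Choose a convex increasing function $\Phi$ with $dd^c\Phi(\rho)\ge\sum_iA_i\mathbf 1_{B_2^i}dd^c|z|^2$. Then
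$$V^j=\Phi(\rho)+\sum_iy_i^j+\sum_{i,k}V^j_{i,k}$$
satisfies $dd^cV^j\ge\sum_i\chi_i\,dd^cv_i^j$. The sequence $V^j$ is bounded in $L^1_{loc}(\Omega)$, so a subsequence converges to a psh function $V$. This limit satisfies $dd^cV\ge\sum_i\chi_i\,dd^cv_i$. ∎

## 3. The Local-to-Global Problem

The positive statements of the introduction follow from the domination theorems.

**Theorem 4.** *(1) A real function $u\in W^{1,2}(X)$ belongs to $W^*(X)$ if and only if $\sup_{\alpha\in\mathcal K}\int_Xdu\wedge d^cu\wedge\alpha^{n-1}<\infty$.*

*(2) A real function $u\in L^1(X)$ belongs to $DSH(X)$ if and only if $dd^cu$ has measure coefficients and $\sup_{\alpha\in\mathcal K}\|dd^cu\|_\alpha<\infty$.*

*Proof.* For (1), apply Theorem 1 and inequality (1) to $R=du\wedge d^cu$.

For (2), suppose that $u=V_1-V_2$ with $V_1,V_2$ both $A\omega$-psh. Then $dd^cu\le A\omega+dd^cV_1$, so the supremum is finite by Theorem 1(1). Conversely, if it is finite, Theorem 1(2) gives a positive current $T=t\omega+dd^cV$ with $T\ge dd^cu$. Both $V$ and $V-u$ are then $t\omega$-psh. ∎

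**Theorem 5.** *Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain. Suppose that locally $u=v'-v$, with $v'$ psh and $v\in\mathcal D$. Then $u$ is $\delta$-psh on every relatively compact subdomain of $\Omega$. If the measures $(dd^cv)^n$ vanish on pluripolar sets, then $u$ is $\delta$-psh on $\Omega$.*

*Proof.* Cover $\Omega$ by a locally finite family of compact sets $K_i$, near each of which $u=v_i'-v_i$ as in the hypothesis. Under the condition on pluripolar sets, take $V$ from Theorem 3(2). Then $V+u=(V-v_i)+v_i'$ is psh near every $K_i$, and $u=(V+u)-V$ is the required decomposition.

Without that condition, note that a relatively compact subdomain meets only finitely many $K_i$. Apply Theorem 3(1) to each of these, with $G$ a large ball, and let $V$ be the sum of the resulting functions. ∎

The counterexamples use a hypersurface which cannot be continued. Let $\Delta$ be the unit disc, and put $P=(2\Delta)^n$ and $\beta=dd^c|z|^2$. On $\Delta^{n-1}\times2\Delta$ define
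$$f(z)=z_n-\exp\frac{z_1+1}{z_1-1},\qquad\Gamma=\{f=0\}.$$
The exponential has modulus less than $1$ on $\Delta$, so $\Gamma$ is a connected smooth graph over $\Delta^{n-1}$. For $0\le r\le1/2$, consider the compact set
$$E_r=\{|z_1|,\dots,|z_{n-1}|\le1/4,\ |f|\le r\}.$$

**Lemma 5.** *There is a function $\varepsilon(r)$, tending to $0$ with $r$, such that every closed positive $(1,1)$-current $T$ on $P$ satisfies*
$$\int_{E_r}T\wedge\beta^{n-1}\le\varepsilon(r)\int_PT\wedge\beta^{n-1}.$$

*Proof.* Otherwise there are currents $T_j$ of mass $1$ on $P$, with mass at least some $\delta>0$ on $E_{r_j}$, where $r_j\to0$. A weak limit $T$ has mass at least $\delta$ on every $E_r$ with $r>0$, hence on $E_0\subset\Gamma$.

By the Skoda–El Mir theorem and the support theorem [D, III.2], we have $\mathbf 1_\Gamma T=c[\Gamma]$ on $\Delta^{n-1}\times2\Delta$, with $c>0$. Siu's theorem [S] says that the upper level sets of the Lelong numbers of $T$ are analytic. Thus $\Gamma$ is contained in a proper analytic subset $Y$ of $P$.

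Let $F\not\equiv0$ be a holomorphic function on a small polydisc about $(1,0,\dots,0,1/2)$ which vanishes on $Y$. The function $\exp\frac{z_1+1}{z_1-1}$ takes each value $b$ with $0<|b|<1$ along a sequence in $\Delta$ tending to $1$. So, for fixed $z_2,\dots,z_n$, the zeros of $F$ in the variable $z_1$ accumulate at $1$. This forces $F\equiv0$, a contradiction. ∎

**Theorem 6.** *Let $U$ be a nonempty open subset of a complex manifold of dimension $n\ge2$. There are real functions $u,w$ with compact support in $U$ and the following properties.*

*(1) The function $u$ is of class $C^{1,a}$ for all $a<1$ and is locally a difference of psh functions with zero Lelong numbers. It is not a difference of quasi-psh functions on $U$.*

*(2) The function $w$ lies in $W^{1,2}$ and in $C^a$ for all $a<1$. The form $dw\wedge d^cw$ is bounded by a closed positive current near each point, but by no closed positive current on $U$.*

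*Proof.* Choose coordinates with $\overline P\subset U$. Choose radii $r_1\le1/2$ and $r_{j+1}\le r_j/2$ such that $\varepsilon(r_j)\le4^{-j}$. By Lemma 5, every closed positive current $T$ defined near $\overline P$ satisfies
$$\int_{E_{r_j}}T\wedge\beta^{n-1}=O(4^{-j}).\tag{7}$$

Let $\eta\ge0$ be a nonzero test function on the annulus $\{1/2<|\zeta|<1\}$. Let $0\le\chi\le1$ be a test function of $z'=(z_1,\dots,z_{n-1})$, supported in $(\frac12\Delta)^{n-1}$ and equal to $1$ near the closure of $(\frac14\Delta)^{n-1}$. We write $\nabla^2$ for the Laplacian on $\mathbb C$.

(1) Put
$$g_j(\zeta)=2^{-j}r_j^{-2}N_j^{-2}\,\eta(\zeta/r_j)\sin(N_j\operatorname{Re}\zeta).$$
These functions have disjoint supports. Fix $j$ and let $N_j\to\infty$. Then $g_j\to0$ in $C^{1,a}$ for every $a<1$. At the same time, the integrals of the positive and negative parts of $\nabla^2g_j$ both tend to $2^{-j}\pi^{-1}\int\eta$. We can therefore choose the $N_j$ so that
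$$\|g_j\|_{C^{1,1-1/j}}\le2^{-j},\qquad\int|\nabla^2g_j|\le C2^{-j},\qquad\int(\nabla^2g_j)^-\ge c\,2^{-j},$$
with $C,c>0$ independent of $j$. The sum $g=\sum g_j$ belongs to every $C^{1,a}$ with $a<1$, and $\nabla^2g\in L^1$.

Set $u=\chi(z')\,g(f(z))$, extended by zero. Since $g$ is of class $C^1$,
$$dd^cu=\tfrac14\chi\,(\nabla^2g)(f)\;i\,df\wedge d\bar f+(\text{a form with bounded coefficients}).$$
The bounded form vanishes on the interior of $\{\chi=1\}$.

Let $p$ be a subharmonic function on $\mathbb C$ with $\nabla^2p=|\nabla^2g|$, and put $v=p(f)+A|z|^2$. For large $A$, both $v$ and $v+u$ are psh on $\Delta^{n-1}\times2\Delta$, which is a neighbourhood of the support of $u$. Their Lelong numbers vanish, because $\nabla^2p$ has no atoms and $f$ is a submersion. Outside its support $u$ is zero. Hence $u$ has the stated local decompositions.

Suppose that $u$ is a difference of quasi-psh functions on $U$. Then there is a closed positive current $T$ near $\overline P$ with $T+dd^cu\ge0$. The measure $T\wedge\beta^{n-1}$ bounds the negative part of $dd^cu\wedge\beta^{n-1}$. The map $z\mapsto(z',f(z))$ preserves volume, and $\partial f/\partial z_n=1$. It follows that
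$$\int_{E_{r_j}}T\wedge\beta^{n-1}\ge c'\int(\nabla^2g_j)^-\ge c'c\,2^{-j},$$
with $c'>0$ independent of $j$. This contradicts (7).

(2) This time put
$$g_j(\zeta)=2^{-j/2}r_j^{-1}N_j^{-1}\,\eta(\zeta/r_j)\sin(N_j\operatorname{Re}\zeta).$$
As $N_j\to\infty$, we have $g_j\to0$ in $C^a$ for every $a<1$, and $\int|\nabla g_j|^2\to2^{-j-1}\int\eta^2$. Choose the $N_j$ so that
$$\|g_j\|_{C^{1-1/j}}\le2^{-j},\qquad c\,2^{-j}\le\int|\nabla g_j|^2\le C2^{-j}.$$
Put $g=\sum g_j$ and $w=\chi(z')g(f(z))$. Then $w$ has the stated regularity.

Let $p$ be subharmonic with $\nabla^2p=2|\nabla g|^2$. For large $A$ we have, on $\Delta^{n-1}\times2\Delta$,
$$dw\wedge d^cw\le\tfrac12|\nabla g|^2(f)\;i\,df\wedge d\bar f+2g(f)^2\,d\chi\wedge d^c\chi\le dd^c\big(p(f)+A|z|^2\big).$$
This gives the local bounds. On the other hand, a closed positive current $T\ge dw\wedge d^cw$ on $U$ would satisfy
$$\int_{E_{r_j}}T\wedge\beta^{n-1}\ge c'\int|\nabla g_j|^2\ge c'c\,2^{-j},$$
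which again contradicts (7). ∎
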